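\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}{\z@}{1ex}{-\fontdimen2\font}{\bfseries}}
\makeatother

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\bV}{\mathbb V}
\newcommand{\bU}{\mathbb U}
\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
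\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Monodromy and spectrum of the twisted KZ cocycle]{The monodromy groups and Lyapunov spectra of the twisted Kontsevich--Zorich cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filip listed the groups and representations that can occur in the monodromy of the Kontsevich--Zorich cocycle, and asked whether the spin and exterior power representations on his list are realized.
We show that with flat unitary coefficients the whole list is realized, with arbitrary compact factors, already over the Legendre family of tori.
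The Lyapunov exponents can be prescribed as well: every regular Lyapunov vector with top exponent less than one occurs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The straight line flow on a translation surface is renormalized by the Teichm\"uller flow.
The action of this renormalization on cohomology is the Kontsevich--Zorich (KZ) cocycle, and its Lyapunov exponents govern the deviations of ergodic averages \cite{Forni02}.
Individual exponents can seldom be computed, so one would at least like to know which spectra are possible.
This paper answers that question for Teichm\"uller curves, when cohomology is taken with unitary coefficients.

\paragraph{Unitary coefficients.}
Let $C$ be a finite cover of a Teichm\"uller curve, carrying a family $\mathcal X\to C$ of translation surfaces.
Let $\Sigma\subset\mathcal X$ consist of the zeros and of finitely many periodic points, and let $\bU$ be a unitary local system on $\mathcal X\setminus\Sigma$.
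Write $j$ for the inclusion of a punctured fiber into its compactification.
The spaces $H^1(X_t,j_*\bU)$ form a polarized complex variation of Hodge structure $H^1(\bU)$ of weight $1$ over $C$ \cite{Zucker,Timmerscheidt}.
Parallel transport along geodesics is the \emph{twisted KZ cocycle}.
If $\bU$ has finite monodromy, it is a summand of the ordinary cocycle of a branched cover.
Infinite monodromy corresponds to compact group extensions of the translation flow.
Cocycles of this kind appear in work of Bufetov--Solomyak \cite{BS} and Forni \cite{Forni22}; see also Forni--Goldman \cite{FG}.

\paragraph{Monodromy and exponents.}
Forni, Matheus and Zorich \cite{FMZ} conjectured that degeneracies of the KZ spectrum are always forced by the monodromy.
Filip \cite{Filip} proved this for zero exponents.
He also showed that the monodromy of an irreducible piece has at most one non-compact simple factor, which up to duality acts as in one of the rows below.
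The list goes back to Satake \cite{Satake}.

\begin{center}
\renewcommand{\arraystretch}{1.35}\small
\begin{tabular}{llccc}
Lie algebra & representation & $s$ & $d$ & $z$\\ \hline
$\mathfrak{sp}_{2n}(\bR)$ & standard & $n$ & $1$ & $0$\\
$\su_{p,q}$, $p\geq q$ & standard & $q$ & $1$ & $p-q$\\
$\su_{p,1}$ & $\wedge^k$ & $1$ & $\binom{p-1}{k-1}$ & $\binom{p-1}{k-2}+\binom{p-1}{k}$\\
$\so^*_{2n}$, $n\geq3$ & standard & $\lfloor n/2\rfloor$ & $2$ & $2n-4\lfloor n/2\rfloor$\\
$\so_{n,2}$, $n\geq 3$ & (half-)spin & $2$ & $2^{\lfloor (n-3)/2\rfloor}$ & $0$
\end{tabular}
\end{center}

\noindent
Here $s$ is the real rank.
There are $2s$ non-zero restricted weights, each of complex multiplicity $d$, and the zero weight has multiplicity $z$.

Filip asked whether the spin representations and the higher exterior powers do occur.
Unitary groups in the standard representation come from cyclic covers \cite{FMZ,AMY}.
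Filip, Forni and Matheus \cite{FFM} found $\so^*_6$, which is also $\su_{3,1}$ acting on $\wedge^2$, and Guti\'errez-Romo \cite{GR} found $\so^*_{2n}$ for further values of $n$.
For two-dimensional pieces attached to hyperbolic triangles the exponent is an explicit ratio of areas, by Bouw--M\"oller \cite{BM}, Eskin--Kontsevich--Zorich \cite{EKZ} and Wright \cite{Wright}.

\subsection{The main result}

Let $V$ be a complex vector space with a non-degenerate hermitian form $h$.
Let $G\subset \Un(V,h)$ be a connected semisimple Lie group acting irreducibly, with Lie algebra $\fg$.
Call $(G,V)$ a \emph{Hodge pair} if there is an orthogonal splitting $V=V^+\oplus V^-$, with $\pm h$ positive on $V^\pm$, such that the operator $J$ equal to $\pm i$ on $V^\pm$ lies in $\fg+i\bR\Id$.

The Hodge pairs are the irreducible representations of compact semisimple groups, for which we put $s=0$, and their tensor products with the rows of the table.
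Tensoring multiplies $d$ and $z$ by the dimension of the compact representation.

A \emph{piece} of $H^1(\bU)$ is an irreducible summand which stays irreducible on all finite covers of $C$.
Its \emph{group} is the commutator subgroup of the identity component of the real Zariski closure of its monodromy.
Exponents are normalized so that the tautological one equals $1$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] The group $G$ and the fiber $V$ of a piece of a twisted KZ cocycle over a Teichm\"uller curve form a Hodge pair.
The Lyapunov spectrum consists of $0$ with multiplicity $z$, and of $\pm\lambda_1,\dots,\pm\lambda_s$ each with multiplicity $d$, where $1\geq\lambda_1>\dots>\lambda_s>0$.
\item[(ii)] Conversely, take any Hodge pair $(G,V)$ and any real numbers
\[
1>\lambda_1>\dots>\lambda_s>0 .
\]
On the Legendre family $y^2=x(x-1)(x-t)$, punctured at the $2$-torsion points, there is a unitary local system $\bU$ of rank $2\dim V$ such that $H^1(\bU)$ has a piece with group $G$, fiber $V$, and exactly these exponents.
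\end{enumerate}
\end{theorem}

Part (i) is a combination of known arguments, those of Filip \cite{Filip} and of Eskin--Matheus \cite{EMa}.
The new result is part (ii).
The punctures can be removed at the price of moving the exponents slightly.

\begin{theorem}\label{thm:closed}
Let $(G,V)$ and $\lambda_i$ be as in Theorem \ref{thm:main}(ii), and let $\delta>0$.
There is a finite cover of the Teichm\"uller curve of a square-tiled surface, and a unitary local system $\bU$ on its family of closed surfaces, such that $H^1(\bU)$ has a piece with group $G$, fiber $V$, and exponents within $\delta$ of the $\lambda_i$.
\end{theorem}

The local systems we construct have infinite monodromy in general.
Thus we settle the realization problem for the twisted cocycle, but \emph{not} for the ordinary one; see \S\ref{subsec:further}.

\subsection{Some consequences}

The following are special cases of the two theorems.

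\begin{corollary}
Each of the following occurs as a piece of the twisted KZ cocycle of a closed square-tiled surface.
\begin{enumerate}
\item[(i)] The (half-)spin representations of $\so_{n,2}$, for every $n\geq3$.
\item[(ii)] The representation $\wedge^k$ of $\su_{p,1}$, for all $1\leq k\leq p$.
For $p=2k-1$ the hermitian form has balanced signature, and yet $2\binom{2k-2}{k}$ exponents vanish.
\item[(iii)] Every irreducible representation of a compact semisimple group, for instance of $E_8$, either alone or tensored with any row of the table.
\end{enumerate}
\end{corollary}

Item (ii) realizes the ``cautionary example'' of \cite{Filip} for all $p$ and $k$.
Theorem \ref{thm:main}(ii) also shows that, for a fixed group over a fixed Teichm\"uller curve, the $\lambda_i$ can be algebraically independent, arbitrarily close to each other, or arbitrarily close to $0$ or $1$.
So any further restriction on the ordinary cocycle must use a property which unitary coefficients lack, such as integrality.

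\subsection{Outline of the paper}

Section \ref{sec:construction} contains the construction.
We start from the monodromy we want to realize and define the coefficients as its middle convolution.
Proposition \ref{prop:key} gives an open set of indefinite representations for which the result is unitary.

Section \ref{sec:monodromy} proves Theorem \ref{thm:main}(i), and shows how to perturb a family of representations so that all its members are Zariski dense.

Section \ref{sec:exponents} computes the exponents for direct sums of triangle groups, and proves that they change little under irreducible perturbations.
The needed lower bound comes from explicit holomorphic sections.

Section \ref{sec:realization} concludes with Brouwer's fixed point theorem.

\paragraph{Some general remarks.}
Middle convolution is due to Katz \cite{Katz}, and its effect on Hodge numbers was computed by Dettweiler and Sabbah \cite{DS}.
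Lam, Landesman and Litt \cite{LLL} used it to relate rank two local systems to finite groups.
Our open set is modeled on the representations of punctured sphere groups into hermitian groups found by Deroin--Tholozan \cite{DT}, Tholozan--Toulisse \cite{TT} and Feng--Zhang \cite{FZ}.
The lower bound in Section \ref{sec:exponents} is an instance of the inequality of Eskin--Kontsevich--M\"oller--Zorich \cite{EKMZ}, for which we include a direct proof.

Local systems and multiplicities are complex throughout, while Zariski closures are real.
The hyperbolic plane $\bH$ has curvature $-1$, so distance $R$ corresponds to Teichm\"uller time $R/2$.

\section{Constructing the coefficients}\label{sec:construction}

This section shows that an open set of representations into $\Un(V,h)$ occurs in twisted KZ cocycles.
The group $G$ plays no role yet.

\subsection{Motivation}\label{subsec:rank_one}

Let $\bL$ be a rank one unitary local system on a sphere with four punctures.
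Write its local monodromies as $e^{2\pi i\alpha_k}$ with $0<\alpha_k<1$, and put $m=\sum\alpha_k\in\{1,2,3\}$.
Then $H^1(\bL)$ has dimension $2$, and its Hodge numbers are $m-1$ and $3-m$ \cite[\S2]{DM}.
The hermitian form $i\int\alpha\wedge\overline\beta$ is therefore definite if $m=1$.
For the conjugate system it is definite of the opposite sign.

Now give $\bL\oplus\overline\bL$ the \emph{indefinite} form which is positive on $\bL$ and negative on $\overline\bL$.
The two changes of sign cancel, so the induced form on cohomology is \emph{definite}.
This persists under deformations of the local system, including those with large monodromy.

\subsection{Setup}

From now on $C=\bP^1\setminus\{0,1,\infty\}$, except in \S\ref{subsec:necessity}.
Its fundamental group $\Gamma$ is freely generated by loops $\gamma_0,\gamma_1$ around $0,1$, with $\gamma_0\gamma_1$ a simple loop around both.
A pair $g=(g_0,g_1)$ in $\Un(V,h)$ defines a representation $\rho_g$ of $\Gamma$ and a local system $\bV_g$ on $C$.

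Call $u\in\Un(V,h)$ \emph{positive} if there is a $u$-invariant splitting $V=A^+\oplus A^-$ such that $\pm h$ is positive-definite on $A^\pm$, and the eigenvalues of $u$ on $A^\pm$ have the form $e^{\pm i\theta}$ with $0<\theta<\pi$.
The spectral projections for the upper and lower half-planes vary continuously.
Hence positivity is an open condition, and the powers of a positive element are bounded, locally uniformly in the element.

Consider the open set of pairs for which $g_0$, $g_1$ and $g_0g_1$ are all positive.
Let $\Omega$ be its connected component containing the pairs $(e^{\eps J},e^{\eps J})$, $0<\eps<\pi/2$.

Let $\bK$ be the rank one local system of $\sqrt{x-t}$ on $\{x\neq t\}\subset\bC^2$, and let $\bK_t$ be its restriction to a fixed value of $t$.
The \emph{middle convolution} of a local system $\bL$ on $C$ is the local system on $C$ with fibers
\[
\MC(\bL)_t=H^1\big(\bP^1,j_*(\bL\otimes\bK_t)\big).
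\]
We use the following special case of Katz's results \cite[\S2.8, \S2.9, Ch.~6]{Katz}.
A treatment with explicit matrices is in \cite{DR}.

\begin{theorem}[Katz]\label{thm:katz}
Suppose that $\bV_g$ is irreducible, and that none of $g_0,g_1,g_0g_1$ has an eigenvalue $\pm1$.
Then $\MC(\MC(\bV_g))\cong\bV_g$.
The system $\MC(\bV_g)$ has rank $2\dim V$, and its monodromies along $\gamma_0,\gamma_1,\gamma_0\gamma_1$ are conjugate to
\begin{equation}\label{eq:local}
(-g_0)\oplus\Id,\qquad(-g_1)\oplus\Id,\qquad(-g_0g_1)\oplus(-\Id).
\end{equation}
\end{theorem}

\subsection{Unitarity of the convolution}

\begin{proposition}[Key Proposition]\label{prop:key}
For every $g\in\Omega$, the local system $\bF_g:=\MC(\bV_g)$ is unitary.
\end{proposition}

\begin{proof}
Fix $t\in C$ and consider $\bL_g=\bV_g\otimes\bK_t$ on $C\setminus\{t\}$.
Its local monodromies are conjugate to $g_0$, $g_1$, $-\Id$ and $(-g_0g_1)^{-1}$, and none of these fixes a non-zero vector.
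Therefore ordinary, compactly supported and $j_*$ cohomology agree.
They are concentrated in degree $1$, where the dimension is $2\dim V$.

These groups are computed by a finite complex whose differentials depend continuously on $g$.
As their dimension is constant, they form a vector bundle over $\Omega$.
Cup product and $h$ define a hermitian form
\[
Q(\alpha,\beta)=i\int h(\alpha\wedge\beta).
\]
It is continuous in $g$, flat in $t$, and non-degenerate by Poincar\'e duality.
So its signature is constant on $\Omega$, and we may compute it at $g=(e^{\eps J},e^{\eps J})$.

There $\bL_g$ is an orthogonal sum of rank one systems.
A line in $V^+$ gives the local exponents
\[
\frac{\eps}{2\pi},\quad\frac{\eps}{2\pi},\quad\frac12,\quad\frac12-\frac\eps\pi ,
\]
whose sum is $1$.
A line in $V^-$ gives the conjugate system, with $h$ negative.
By \S\ref{subsec:rank_one}, the form $Q$ is definite of the same sign on all the summands.
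\end{proof}

The Legendre curves $E_t:y^2=x(x-1)(x-t)$, with the forms $dx/y$, make $C$ a finite cover of the Teichm\"uller curve of the torus.
The function $x$ maps the complement of the $2$-torsion points to $C$.

\begin{corollary}\label{cor:realize}
Let $g\in\Omega$ be irreducible.
Let $\bL_0$ be the local system of $\sqrt{x(x-1)}$, and put $\bU_g=x^*(\bF_g\otimes\bL_0)$.
Then $\bU_g$ is unitary of rank $2\dim V$, and $\bV_g$ is a direct summand of the variation of Hodge structure $H^1(\bU_g)$.
\end{corollary}

\begin{proof}
Under the double cover $(x,y,t)\mapsto(x,t)$, the constant sheaf pushes forward to $\bC\oplus(\bL_0\otimes\bK)$.
So $\bU_g$ pushes forward to $(\bF_g\otimes\bL_0)\oplus(\bF_g\otimes\bK)$.
The second summand contributes $\MC(\bF_g)\cong\bV_g$ to $H^1(\bU_g)$.
\end{proof}

\subsection{Split pairs}\label{subsec:split}

Fix $0<\eps<\pi/2$.
Let $X\in\mathfrak u(V,h)$ anticommute with $J$.
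It exchanges $V^+$ and $V^-$, and it is self-adjoint for the inner product equal to $\pm h$ on $V^\pm$.
Define the \emph{split pair}
\[
g(X)=\big(e^{\eps J},\ e^Xe^{\eps J}e^{-X}\big).
\]
By the singular value decomposition, $V$ is an orthogonal sum of lines in $V^\pm$ killed by $X$, and of planes on which
\[
J=\begin{bmatrix}i&0\\0&-i\end{bmatrix},\qquad X=\begin{bmatrix}0&r\\r&0\end{bmatrix},\qquad r>0.
\]
On such a plane $\frac12\tr(g_0g_1)=\cos^2\eps-\sin^2\eps\cosh2r$.
Write this number as $\cos\theta(r)$.
Then $\theta$ increases from $2\eps$ to $\pi$ as $r$ goes from $0$ to some $r_\eps$.

For $r<r_\eps$ the eigenvalues $e^{\pm i\theta(r)}$ of $g_0g_1$ are distinct and of modulus one.
Its eigenlines are thus orthogonal and not isotropic, and by continuity $h$ has the same signs on them as at $r=0$.
Consequently
\begin{equation}\label{eq:split_in_omega}
g(X)\in\Omega\quad\text{whenever }\|X\|<r_\eps .
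\end{equation}

\section{Controlling the monodromy}\label{sec:monodromy}

We first check that the known constraints remain valid with unitary coefficients.
We then perturb split pairs so that they generate a prescribed group.

For a Hodge pair, let $\fp\subset\fg$ consist of the elements anticommuting with $J$.
It is the non-compact part of a Cartan decomposition.
Choose a maximal abelian subspace $\fa\subset\fp$.
The non-zero weights of $\fa$ on $V$ are $\pm f_1,\dots,\pm f_s$, each with multiplicity $d$, where the $f_i$ form a basis of $\fa^*$.
The inequalities $f_1>\dots>f_s>0$ define an open Weyl chamber.
These facts can be read from the examples worked out in \cite{Filip}.

\subsection{Restrictions on a piece}\label{subsec:necessity}

Let $\Gamma$ be any lattice acting on $\bH$, and fix $o\in\bH$.
Furstenberg \cite{Furstenberg} constructed a probability measure $\nu$ with support $\Gamma$, such that $\sum\nu(\gamma)\operatorname{dist}(o,\gamma o)<\infty$ and the hitting measure of the random walk on $\partial\bH$ is Lebesgue.
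Almost every trajectory follows a geodesic ray at a fixed speed $v>0$, with sublinear error.
This is explained in \cite{EMa}.

Suppose that a representation $\rho:\Gamma\to\Un(V,h)$ satisfies
\begin{equation}\label{eq:growth}
\log\|\rho(\gamma)\|\leq c\,\big(1+\operatorname{dist}(o,\gamma o)\big)
\end{equation}
for some $c$.
The normalized sum of the top $k$ exponents of the walk is
\begin{equation}\label{eq:Lk}
L_k(\rho)=\frac2v\,\inf_{n\geq1}\frac1n\sum_{\gamma}\nu^{*n}(\gamma)\log\|{\wedge^k}\rho(\gamma)\|.
\end{equation}

If $\rho$ underlies a polarized variation of Hodge structure of weight $1$, apply the Schwarz lemma to the period map.
It shows that the logarithm of the Hodge norm of a flat vector is $\frac12$-Lipschitz on $\bH$.
So \eqref{eq:growth} holds, and sublinear errors do not affect growth rates.
Let $P_k(w)$ be the Hodge operator norm of parallel transport on $\wedge^kV$ from $w$ to $o$.
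Along almost every unit speed ray $w_R$ from $o$ we obtain
\begin{equation}\label{eq:ray}
\frac2R\log P_k(w_R)\longrightarrow L_k(\rho),
\end{equation}
and the left side is uniformly bounded.
Thus $L_k(\rho)$ is also the sum of the top $k$ exponents of the Teichm\"uller flow.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Deligne's semisimplicity theorem \cite{Deligne}, a piece is itself a polarized variation of Hodge structure of weight $1$.
Let $J$ be $i$ on $V^{1,0}$ and $-i$ on $V^{0,1}$.

The Zariski closure of the monodromy is reductive, so it is the pointwise stabilizer in $\Un(V,h)$ of the flat tensors built from $V$ and $\overline V$.
By the theorem of the fixed part, the Hodge components of a flat tensor are flat.
Hence the circle $e^{\theta J}$ preserves each space of flat tensors, and so it normalizes $G$ (compare \cite[\S4]{Simpson}).
Derivations of $\fg$ are inner, so $J-J_0$ commutes with $\fg$ for some $J_0\in\fg$.
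The piece stays irreducible on finite covers, so $G$ acts irreducibly and $J-J_0$ is a scalar.
Thus $(G,V)$ is a Hodge pair.

The Lyapunov vector of a Zariski dense random walk on a real reductive group lies in the open Weyl chamber.
This is the theorem of Guivarc'h--Raugi and Gol'dsheid--Margulis \cite[Ch.~10]{BQ}.
Evaluating the weights on this vector gives the stated spectrum.
The Lipschitz bound gives $\lambda_1\leq1$.
\end{proof}

\subsection{Zariski dense perturbations}

Fix a Hodge pair, and write $J=J_0+i\kappa\Id$ with $J_0\in\fg$.
Taking traces shows that $\kappa\in\bQ$.
Put $\zeta=e^{i\kappa\eps}$.
For $X\in\fa$, both entries of $g(X)$ lie in $\zeta G$.

Call a pair in $(\zeta G)^2$ \emph{dense} if it generates a Zariski dense subgroup of the adjoint group of $G$.
In that case $\bV_g$ is irreducible on every finite cover of $C$, and its group is $G$.

\begin{lemma}\label{lem:dense}
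There are $k_0,k_1\in G$, arbitrarily close to the identity, such that the pair
\[
\big(k_0e^{\eps J},\ k_1e^Xe^{\eps J}e^{-X}\big)
\]
is dense for every $X\in\fa$.
\end{lemma}

\begin{proof}
The centralizer of $J_0$ in $G$ is compact.
So $J_0$ lies in the Lie algebra $\ft$ of a compact Cartan subgroup $T$.
Choose $k_0\in T$ close to $1$ such that $\Ad(k_0e^{\eps J})$ generates a dense subgroup of $\Ad T$.

The Zariski closure of the pair then has a Lie algebra $\fh\supset\ft$.
Its complexification is spanned by $\ft$ and some root spaces.
Thus there are finitely many possible $\fh$, and each is the sum of its intersections $\fh_i$ with the simple factors $\fg_i$.
If the pair is not dense, its second entry normalizes some $\fh_i\neq\fg_i$.
It suffices to show that, for each such $\fh_i$, the set of $k_1$ for which this happens for some $X$ has measure zero.

The normalizer of $\fh_i$ in $G$ has codimension $\dim\fg_i/\fh_i>0$, since a subalgebra containing a Cartan subalgebra is its own normalizer.
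If $\fg_i$ is compact, the condition does not involve $X$ and we are done.

Suppose that $\fg_i$ is the non-compact factor, and put $\ft_i=\ft\cap\fg_i$.
For $0\neq H\in\ft_i$, the root spaces on which $H$ does not vanish generate a non-zero ideal, hence all of $\fg_i\otimes\bC$.
They cannot all lie in $\fh_i\otimes\bC$, so $\ft_i$ acts faithfully on $\fg_i/\fh_i$.
It acts by infinitesimal rotations, whence
\[
\dim\fg_i/\fh_i\geq2\dim\ft_i\geq2s>s .
\]
The bad $k_1$ form an $s$-parameter family of cosets of codimension greater than $s$, which has measure zero.
\end{proof}

\section{Controlling the exponents}\label{sec:exponents}

This section studies $L_k(g):=L_k(\rho_g)$ as a function on $\Omega$.
It is continuous at dense pairs and explicit at split pairs.
The main point is Proposition \ref{prop:stability}, which links the two.

\subsection{General properties}

\begin{lemma}\label{lem:continuity}
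Each $L_k$ is upper semicontinuous on $\Omega$.
Its restriction to $\Omega\cap(\zeta G)^2$ is continuous at every dense pair.
\end{lemma}

\begin{proof}
Cut the geodesic from $o$ to $\gamma o$ where it enters and leaves the horoballs over small cusp neighborhoods.
This writes $\gamma$ as a product of $O(1+\operatorname{dist}(o,\gamma o))$ powers of $\gamma_0$, $\gamma_1$ and $\gamma_0\gamma_1$.
The powers of $g_0,g_1,g_0g_1$ are bounded locally uniformly on $\Omega$.
So \eqref{eq:growth} holds with a locally uniform constant.
By dominated convergence, \eqref{eq:Lk} is an infimum of continuous functions, which is the first claim.

For the second, split $\wedge^kV$ into irreducible representations $W$ of $G$.
It suffices to treat the top exponent of each $W$.
Let $g^{(n)}\to g$ with $g$ dense.
Choose $\nu$-stationary measures $\eta_n$ on $\bP(W)$ for $g^{(n)}$, such that the integral
\[
\sum_\gamma\nu(\gamma)\int\log\frac{\|\rho_{g^{(n)}}(\gamma)w\|}{\|w\|}\,d\eta_n(w)
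\]
is the top exponent of the walk.
Any subsequential limit $\eta$ is stationary for $g$, and by \eqref{eq:growth} the integrals converge to that of $\eta$.
Since $\rho_g$ is irreducible on $W$, every stationary measure gives the top exponent, by Furstenberg--Kifer \cite{FK}.
\end{proof}

Write $A_R(u)$ for the average of a function $u$ on the circle of radius $R$ about $o\in\bH$.

\begin{lemma}\label{lem:green}
Let $u$ be smooth on $\bH$.
Suppose that $\Delta u$ is bounded and $\Gamma$-invariant, with mean value $c$ on $C$.
Then $A_R(u)=cR+o(R)$.
\end{lemma}

\begin{proof}
By Green's formula, $\frac d{dR}A_R(u)$ is the integral of $\Delta u$ over the disc of radius $R$, divided by the length of its boundary.
The ratio of area to length tends to $1$, and large discs equidistribute in $C$ \cite{EMc}.
\end{proof}

\subsection{The split examples}

In the notation of \S\ref{subsec:split}, put
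\[
\ell_\eps(r)=\frac{\theta(r)-2\eps}{\pi}.
\]
This is an increasing homeomorphism from $[0,r_\eps)$ onto $[0,1-2\eps/\pi)$.
The next lemma is the area formula of \cite{BM,EKZ,Wright}, for angles which need not be rational.

\begin{lemma}\label{lem:split}
Let $\|X\|<r_\eps$.
On a plane where $X$ has eigenvalues $\pm r$, the exponents of $g(X)$ are $\pm\ell_\eps(r)$.
On the kernel of $X$ they vanish.
\end{lemma}

\begin{proof}
On the kernel the representation is unitary.
On a plane it takes values in $\SU_{1,1}$, and $g_0,g_1$ act on the Poincar\'e disc as rotations by $2\eps$, in the same sense, about two points at distance $2r$.
By the hyperbolic law of cosines, these points are the base of a triangle with angles $\eps,\eps,\pi-\theta(r)$.
We place the triangle on the side of the base for which $g_0=\sigma_0\sigma$ and $g_1=\sigma\sigma_1$, where $\sigma$ is the reflection in the base and $\sigma_0,\sigma_1$ are those in the other sides.

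The generators $\gamma_0,\gamma_1$ arise in the same way from an ideal triangle in $\bH$.
Map the ideal triangle onto ours, conformally or anticonformally, matching the vertices.
Schwarz reflection extends this to an equivariant map $\phi$ from $\bH$ to the disc, which is $1$-Lipschitz by the Schwarz lemma.

The norm of $b\in\SU_{1,1}$ is $e^{\operatorname{dist}(0,b0)/2}$.
As in \eqref{eq:ray}, the top exponent is therefore the limit of $\frac1RA_R(\operatorname{dist}(0,\phi))$.
The function $u=-\log(1-|\phi|^2)$ differs from $\operatorname{dist}(0,\phi)$ by a bounded amount, and $\Delta u$ is the area distortion of $\phi$.
Its mean is the ratio of the areas of the two triangles, namely $(\theta(r)-2\eps)/\pi$.
Now apply Lemma \ref{lem:green}.
\end{proof}

\subsection{A lower bound}

Put $n_\pm=\dim V^\pm$.
For $g\in\Omega$, write the eigenvalues of $g_0g_1$ in the upper and lower half-planes as $e^{\pm i\theta^\pm_l}$, with
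\[
\pi>\theta_1^\pm\geq\dots\geq\theta^\pm_{n_\pm}>0 .
\]
Let $a_0,a_1\in(0,\pi)$ be the largest absolute values of the arguments of the eigenvalues of $g_0,g_1$ respectively.

\begin{proposition}\label{prop:lower}
If $g\in\Omega$ is irreducible and $k\leq\min(n_+,n_-)$, then
\[
\pi L_k(g)\ \geq\ \min_\pm\,(\theta_1^\pm+\dots+\theta_k^\pm)-k(a_0+a_1).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: Holomorphic sections.}
Identify $\bV_g$ with $\MC(\bF_g)$.
Its fiber at $t$ is the sum of the spaces of square-integrable holomorphic and antiholomorphic $1$-forms with values in $\bF_g\otimes\bK_t$, and the Hodge norm is the $L^2$ norm \cite{Zucker,Timmerscheidt}.

Write a holomorphic form as $\psi(x)\,dx/\sqrt{x-t}$.
It is square-integrable exactly when $\psi$ is a holomorphic section of $\bF_g$ on all of $C$, with $|\psi|^2$ integrable near $0$ and $1$, and $|\psi|^2/|x|$ integrable near $\infty$.
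The space $S$ of such $\psi$ does not depend on $t$.
Each $\psi\in S$ has periods holomorphic in $t$, so it defines a holomorphic section of $\bV_g$.
Up to a constant factor its Hodge norm is
\begin{equation}\label{eq:norm}
\|\psi\|_t^2=\int_\bC\frac{|\psi(x)|^2}{|x-t|}\,dA(x).
\end{equation}

\textbf{Step 2: Growth at $0$ and $1$.}
Expand $\psi$ near $0$ in a flat orthonormal frame which diagonalizes the local monodromy.
This gives $|\psi|\asymp|x|^{-1/2-\alpha}$, where $\alpha<\frac12$ by integrability.
If $\alpha>0$, then \eqref{eq:local} shows that $2\pi\alpha$ is the absolute value of the argument of an eigenvalue of $g_0$.
So $\alpha\leq a_0/2\pi$ in all cases.
The same holds at $1$.
Rescaling the variable in \eqref{eq:norm} gives
\[
\|\psi\|_t=O(|t|^{-a_0/2\pi})\ \text{ at }0,\qquad\|\psi\|_t=O(|t-1|^{-a_1/2\pi})\ \text{ at }1.
\]

\textbf{Step 3: Decay at $\infty$.}
Near $\infty$ we have $|\psi|\asymp|x|^{-1/2-\beta}$ with $\beta>0$.
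Filter $S$ by $\beta$, and choose an adapted basis $\psi_1,\psi_2,\dots$ with $\beta_1\geq\beta_2\geq\cdots$.
The leading coefficient embeds each graded piece into an eigenspace of the monodromy of $\bF_g$ at $\infty$.
By \eqref{eq:local}, those numbers $2\pi\beta_l$ which are less than $\pi$ form a sub-multiset of $\{\theta_l^\tau\}$.
Here $\tau=\pm$ is a single sign, fixed by the conventions for monodromy.

The antiholomorphic forms give, by conjugation, the analogous space $S'$ for $\overline\bV_g$, and for it the sign is $-\tau$.
We have $\dim S+\dim S'=n_++n_-$.
Replacing $\bV_g$ by $\overline\bV_g$ if necessary, which does not change the exponents, we may assume $\dim S\geq n_\tau$.

At most $n_\tau-l$ of the numbers $2\pi\beta_1,2\pi\beta_2,\dots$ are smaller than $\theta_l^\tau$.
Hence $2\pi\beta_l\geq\theta_l^\tau$ for $l\leq n_\tau$.
Since $0<\theta_l^\tau<\pi$, rescaling in \eqref{eq:norm} gives
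\[
\|\psi_l\|_t=O(|t|^{-\theta_l^\tau/2\pi})\ \text{ at }\infty .
\]

\textbf{Step 4: Subharmonicity.}
Put $\xi=\psi_1\wedge\dots\wedge\psi_k$ and $\Theta=\theta_1^\tau+\dots+\theta_k^\tau$.
Define functions on $C$ by
\[
m_\infty=\tfrac12\log(1+|t|^2),\quad m_0=m_\infty-\log|t|,\quad m_1=m_\infty-\log|t-1| .
\]
Steps 2 and 3 say that
\begin{equation}\label{eq:xi}
2\pi\log\|\xi\|_t\leq ka_0\,m_0+ka_1\,m_1-\Theta\,m_\infty+O(1).
\end{equation}
The three functions $m_\bullet$ have the same hyperbolic Laplacian.
It is bounded, and its integral is $2\pi$, which is the area of $C$.
After pulling back to $\bH$, Lemma \ref{lem:green} gives $A_R(m_\bullet)=R+o(R)$.

In a flat trivialization, $\xi$ is a nowhere vanishing holomorphic map $\bH\to\wedge^kV$.
Measured with the fixed norm at $o$, the function $\log\|\xi(w)\|_o$ is subharmonic, so its circle averages are bounded below.
On the other hand
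\[
\log\|\xi(w)\|_o\leq\log P_k(w)+\log\|\xi(w)\|_w .
\]
Average over the circle of radius $R$, divide by $R$, and use \eqref{eq:ray} and \eqref{eq:xi}.
In the limit
\[
0\leq\frac{L_k(g)}2+\frac{k(a_0+a_1)-\Theta}{2\pi}. \qedhere
\]
\end{proof}

The bound depends continuously on $g$, and at split pairs it agrees with the true value.
This is the reason for choosing $g_0$ and $g_1$ conjugate to $e^{\eps J}$.

\begin{proposition}\label{prop:stability}
Let $\|X\|<r_\eps$, and let $g^{(n)}\in\Omega$ be irreducible pairs converging to $g(X)$.
Then $L_k(g^{(n)})\to L_k(g(X))$ for all $k\leq\min(n_+,n_-)$.
\end{proposition}

\begin{proof}
Let $r_1\geq r_2\geq\cdots\geq0$ be the singular values of $X:V^+\to V^-$.
At $g(X)$ we have $a_0=a_1=\eps$, and $\theta_l^\pm=\theta(r_l)$ for $l\leq k$.
By Proposition \ref{prop:lower} and Lemma \ref{lem:split},
\[
\liminf L_k(g^{(n)})\geq\ell_\eps(r_1)+\dots+\ell_\eps(r_k)=L_k(g(X)).
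\]
Upper semicontinuity gives the opposite inequality for the $\limsup$.
\end{proof}

\section{Realization in the twisted Kontsevich--Zorich cocycle}\label{sec:realization}

We now assemble the proofs of the two realization statements, and then discuss the case of finite coefficients.

\subsection{The main result}

For a dense pair $g\in\Omega$, Corollary \ref{cor:realize} shows that $\bV_g$ is a piece of $H^1(\bU_g)$ with group $G$.
Let $\Lambda(g)\in\bR^s$ be the list of its distinct positive exponents.
By Theorem \ref{thm:main}(i), its $i$-th coordinate is $(L_{di}(g)-L_{d(i-1)}(g))/d$.
Note that $ds\leq\min(n_+,n_-)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
If $s=0$, fix any $\eps\in\pi\bQ\cap(0,\pi/2)$.
Lemma \ref{lem:dense} provides a dense pair in $\Omega$, and there is nothing more to prove.

Otherwise put $\lambda=(\lambda_1,\dots,\lambda_s)$, and choose $\eps\in\pi\bQ$ with $0<2\eps/\pi<1-\lambda_1$.
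Take a closed ball $B$ about $\lambda$, of radius $\delta_0>0$, inside the open set
\[
\{\mu\in\bR^s:\ 1-2\eps/\pi>\mu_1>\dots>\mu_s>0\}.
\]
For $\mu\in B$, define $X_\mu\in\fa$ by $f_i(X_\mu)=\ell_\eps^{-1}(\mu_i)$.
By \eqref{eq:split_in_omega} the pairs $g(X_\mu)$ form a compact subset of $\Omega$.
By Lemma \ref{lem:split} their positive exponents are the $\mu_i$, each with multiplicity $d$.

Let $g_\mu$ be the perturbation of $g(X_\mu)$ given by Lemma \ref{lem:dense}.
It is dense, and it depends continuously on $\mu$.
If $k_0,k_1$ are close enough to the identity, then $g_\mu\in\Omega$ and
\[
|\Lambda(g_\mu)-\mu|\leq\delta_0\quad\text{for all }\mu\in B .
\]
Indeed, a sequence of counterexamples with $k_0,k_1\to1$ would have a subsequence converging to some $g(X_\mu)$, contrary to Proposition \ref{prop:stability}.

By Lemma \ref{lem:continuity}, the map $\mu\mapsto\lambda+\mu-\Lambda(g_\mu)$ is continuous, and it sends $B$ to itself.
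At a fixed point we have $\Lambda(g_\mu)=\lambda$.
Take $\bU=\bU_{g_\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Start from the dense pair $g\in\Omega\cap(\zeta G)^2$ just constructed.
Since $\eps\in\pi\bQ$, the scalar $\zeta$ is a root of unity.
In characteristic zero, the pairs generating a Zariski dense subgroup of a semisimple group form an open set \cite[\S4]{BGGT}.
Together with Lemma \ref{lem:continuity}, this shows that all pairs in $(\zeta G)^2$ near $g$ are dense, lie in $\Omega$, and have exponents within $\delta$ of the $\lambda_i$.

\textbf{Step 1:} We can assume that $g_0$, $g_1$ and $g_0g_1$ have finite order.

An element of $G$ with bounded powers lies in a compact torus, so it is a limit of elements of finite order.
Thus we may first make $g_0$ and $g_1$ of finite order.
Next consider the map
\[
G\times G\to\zeta^2G,\qquad(b_0,b_1)\mapsto b_0g_0b_0^{-1}\,b_1g_1b_1^{-1}.
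\]
After right translation, the image of its derivative at the identity is
\[
(1-\Ad g_0)\fg+\Ad g_0\,(1-\Ad g_1)\fg .
\]
The orthogonal complement for the Killing form consists of the vectors fixed by both $\Ad g_0$ and $\Ad g_1$.
It is zero because the pair is dense.
So small conjugations of $g_0$ and $g_1$ move the product to any nearby element of $\zeta^2G$, and we choose one of finite order.

\textbf{Step 2:} We remove the punctures.

By \eqref{eq:local}, the monodromies of $\bU_g$ around the $2$-torsion points now have finite order.
By Selberg's lemma, the monodromy group of $\bU_g$ has a torsion-free normal subgroup of finite index.
This defines a finite Galois cover of the punctured Legendre family, which has connected fibers over a finite unramified cover $C'$ of $C$.
The compactified fibers $X_t$ are covers of tori branched only over $2$-torsion points.
So $C'$ covers the Teichm\"uller curve of a square-tiled surface.

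The local monodromies of the pullback $\bU$ of $\bU_g$ are torsion elements of a torsion-free group.
They are therefore trivial, and $\bU$ extends to the closed surfaces.
The space $H^1(E_t,j_*\bU_g)$ is the part of $H^1(X_t,\bU)$ fixed by the deck group.
Hence the pullback of $\bV_g$ to $C'$ is a piece of $H^1(\bU)$.
Passing to $C'$ changes neither its group nor its exponents.
\end{proof}

\subsection{Further remarks}\label{subsec:further}

The construction gives a piece of the ordinary KZ cocycle whenever $\bF_g$ has finite monodromy.
For that, $\bF_g$ must be defined over a ring of algebraic integers and all of its Galois conjugates must be unitary.
Proposition \ref{prop:key} controls a single complex embedding, and the perturbations used above do not preserve integrality.
The following therefore remains unanswered here.

\begin{question}
Do the spin representations of $\so_{n,2}$ occur in the ordinary Kontsevich--Zorich cocycle for arbitrarily large $n$?
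Do the representations $\wedge^k$ of $\su_{p,1}$, with $1<k<p$, occur for arbitrarily large $p$?
\end{question}

By Theorem \ref{thm:closed}, a negative answer cannot come from an argument that applies equally well to unitary coefficients.

\end{document}
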